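\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{\Large Einstein amplitudes with cosmological constant\\ from rational curves of all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a formula of twistor-string type for the graviton tree amplitudes of Einstein gravity at any multiplicity, MHV degree and cosmological constant $\Lambda$, and prove it from the Einstein--Hilbert action. The amplitudes are those of momentum eigenstates on a conformally flat patch of (anti-)de Sitter space, and are sums of derivatives of the momentum-conserving delta function. Earlier formulae of this kind were conjectural beyond MHV. The two Hodges determinants of flat space merge into a single fermionic integral, which is no longer Gaussian when $\Lambda\neq0$. The proof shows that this integral and the Feynman diagrams have the same poles, including all poles of higher order, and that the poles determine the amplitude.
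\end{abstract}

\tableofcontents

\section{Introduction}

Like those of Yang--Mills theory \cite{Witten,RSV}, the tree amplitudes of gravity in flat space are integrals over rational curves in twistor space. The formula was found by Cachazo and Skinner \cite{CS}, following Hodges' work at MHV \cite{Hodges}, and was proved in \cite{CMS}. In the form of \cite{He,GLM} it reads
\begin{equation}\label{flat}
\cM=\int\d\mu\;{\det}'\mathbb{H}\;{\det}'\widetilde{\mathbb{H}}\;\prod_i\delta^2\Big(\lambda_i-\sum_a\frac{\lambda_a}{(ai)}\Big)\prod_a\delta^2\Big(\tl_a+\sum_i\frac{\tl_i}{(ai)}\Big).
\end{equation}
Here $a$ and $i$ label gravitons of negative and positive helicity, and the integral is over marked points on the Riemann sphere. The reduced determinants are those of Laplacian matrices with weights $\la ab\ra/(ab)$ and $[ij]/(ij)$. The notation is set out in section \ref{formula}.

Twistor theory encodes a cosmological constant in the infinity twistor, so one expects a similar formula when $\Lambda\neq0$. Adamo and Mason \cite{AM1} proposed one before \eqref{flat} was known. They inserted Einstein states into the Berkovits--Witten twistor-string \cite{BW}, appealed to Maldacena's relation between conformal and Einstein gravity \cite{Maldacena}, and evaluated the three-point amplitudes. They later found that the proposal fails in general, because that string describes a non-minimal conformal supergravity \cite{AM2}. They then derived the MHV amplitudes with $\Lambda\ne0$ from the twistor action for conformal gravity \cite{AM3}.

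Beyond MHV there have been several proposals. Skinner's twistor-string \cite{Skinner} and the ambitwistor string of Geyer, Lipstein and Mason \cite{GLM} both admit a non-degenerate infinity twistor. It was remarked in \cite{GLM} that this would produce off-diagonal blocks coupling $\mathbb H$ to $\widetilde{\mathbb H}$. Adamo \cite{Adamo} proposed an integral kernel at all degrees for gauged $\mathcal N=8$ supergravity, supported by checks at degrees zero and one and by BCFW recursion in twistor space. Kernels of this type also follow from the generating functional of \cite{AMS}, which has no derivation from general relativity beyond MHV. The review \cite{GM} describes these formulae as conjectural.

More recent work has concentrated on boundary correlators. There are results at all multiplicity in self-dual gravity \cite{Gomez,HK}, a proposed representation of the all-plus wavefunction \cite{HMM}, and a Grassmannian formula for four gravitons \cite{Grass}. Hasuwannakit and Krasnov \cite{HK} write self-dual currents as sums over trees of commuting differential operators, closely related to the operators $[W_i,W_j]$ below.

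In this article we determine the graviton amplitudes considered in \cite{AM1} at all degrees. Up to normalization they are
\begin{equation}\label{main}
\cF=\int\d\mu\prod_{r\neq a_0,i_0}\d^2\theta_r\;\e^{E}\;\prod_i\delta^2(\lambda_i)\prod_a\delta^2(\tl_a),
\end{equation}
where each $\theta_r$ is a pair of fermionic variables, $\kappa^2=\Lambda/6$, and
\begin{multline}\label{E}
E=\sum_{a<b}\frac{\la Z_a,Z_b\ra}{(ab)}|\theta_a-\theta_b|^2+\sum_{i<j}\frac{[W_i,W_j]}{(ij)}|\theta_i-\theta_j|^2\\
+\sum_{a,i}\frac{Z_a\cdot W_i}{(ai)}\Big(1+\kappa\,\theta_a\cdot\theta_i+\kappa^2|\theta_a|^2|\theta_i|^2\Big).
\end{multline}
The twistors $Z_a$ and dual twistors $W_i$ act as commuting differential operators. The term linear in $\kappa$ supplies the off-diagonal blocks anticipated in \cite{GLM}. The quartic term has the form of a contraction between the bosonic prefactors of their two types of vertex operator. No property of a string theory or of conformal gravity is assumed here, however.

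After defining \eqref{main}, we define the Einstein amplitudes by Feynman diagrams and examine degrees zero and one. We find that inserting a non-degenerate infinity twistor into the two determinants of \eqref{flat} gives the wrong answer already at four points. Section \ref{recursion} proves the general case by induction. The use of nodal curves to exhibit factorization follows \cite{SkinnerBCFW,CMS,Adamo}. The new difficulty is that the amplitudes have poles of high order, whose whole polar part must be matched with that of the Einstein equations. A scaling argument then replaces the usual estimate at large BCFW shift. A curvature computation is left to appendix \ref{app}.

The result concerns external gravitons with generic momenta. As in \cite{AM1}, the space-time integral runs over the whole flat coordinate space and no boundary condition is imposed at $\Omega=0$, where $\Omega^{-2}$ is the conformal factor. These amplitudes are therefore not complete AdS/CFT correlators.

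\section{Rational curves with a cosmological constant}\label{formula}

We use complex coordinates, in which bars do not denote conjugation:
\[
x^{AA'}=\begin{pmatrix}u&v\\-\bar v&\bar u\end{pmatrix},\qquad \eta=2(\d u\,\d\bar u+\d v\,\d\bar v),\qquad \Box=2(\p_u\p_{\bar u}+\p_v\p_{\bar v}).
\]
The background metric is $\Omega^{-2}\eta$, where
\begin{equation}
\Omega=1+\omega_{AA'}x^{AA'}+\omega_0\det x .
\end{equation}
It satisfies $R_{\mu\nu}=\Lambda g_{\mu\nu}$ with $\Lambda=6\kappa^2$ and $\kappa^2=\omega_0-\det\omega_{AA'}$. The affine patch of \cite{AM1} has $\omega_{AA'}=0$, and the Poincar\'e patch has $\omega_0=0$. We write $\omega$ for all five parameters.

A twistor is $Z=(\lambda_A,\mu^{A'})$, a dual twistor is $W=(\tilde\mu^A,\tl_{A'})$, and $Z\cdot W=\mu^{A'}\tl_{A'}-\lambda_A\tilde\mu^A$. Put $\varepsilon_{01}=\varepsilon^{01}=1$ and $\la12\ra=\varepsilon^{AB}\lambda_{1A}\lambda_{2B}$, and similarly for $[12]$. The infinity twistors are
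\begin{equation}\label{inf}
\begin{aligned}
\la Z_1,Z_2\ra&=\la12\ra+\omega_{AA'}\varepsilon^{AB}(\mu_1^{A'}\lambda_{2B}-\mu_2^{A'}\lambda_{1B})+\omega_0\,\varepsilon_{A'B'}\mu_1^{A'}\mu_2^{B'},\\
[W_1,W_2]&=[12]+\omega_{AA'}\varepsilon^{A'B'}(\tilde\mu_1^{A}\tl_{2B'}-\tilde\mu_2^{A}\tl_{1B'})+\omega_0\,\varepsilon_{AB}\tilde\mu_1^{A}\tilde\mu_2^{B}.
\end{aligned}
\end{equation}
The translation $\mu\to\mu+x\lambda$, $\tilde\mu\to\tilde\mu+x\tl$ preserves $Z\cdot W$. It replaces the coefficients $(1,\omega_{AA'},\omega_0)$ in \eqref{inf} by $(\Omega,\p_{AA'}\Omega,\omega_0)$. Define linear maps $I,\tilde I$ by $\la Z,Z'\ra=Z\cdot IZ'$ and $[W,W']=\tilde IW\cdot W'$. Then
\begin{equation}\label{II}
\tilde IW\cdot IZ=-\kappa^2\,Z\cdot W .
\end{equation}
For $\omega_0\ne0$ this follows by translating to the point where $\p\Omega=0$, and for $\omega_0=0$ by continuity.

Consider $n$ gravitons with momenta $p_r=\lambda_r\tl_r$ and helicities $h_r=\pm2$. There are $n_-$ of negative helicity, labelled $a,b$, and $n_+$ of positive helicity, labelled $i,j$. We write $P_S$ for the momentum of a subset $S$ and $P$ for the total. Let $K=K_n$ be the variety $P=0$ in the space of spinors. Let $K^\circ$ be the subset on which the $\lambda$s and the $\tl$s each span $\mathbb C^2$. For $n\geq4$ it is smooth, irreducible and dense. For $n=3$, $K$ has two components, on which either the $\lambda$s or the $\tl$s are all proportional.

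Delta functions are holomorphic throughout, so integrals against them and their derivatives are sums of residues. At each order in $\omega$, an amplitude will be a finite sum
\begin{equation}\label{dist}
\sum_\alpha f_\alpha\;\p_P^\alpha\,\delta^4(P)
\end{equation}
with rational coefficients, considered at generic points of $K$. If $P$ is completed to a local coordinate system, there is a unique such expression with the $f_\alpha$ independent of $P$.

The operators in \eqref{E} are
\[
Z_a=\big(\lambda_a,\,\p/\p\tl_a\big),\qquad W_i=\big(\p/\p\lambda_i,\,\tl_i\big).
\]
They all commute. Each particle has a marked point $\sigma_r=(1,z_r)/t_r\in\mathbb C^2$, with the $z_r$ distinct, so that
\[
(rs)=\frac{z_s-z_r}{t_rt_s},\qquad \d^2\sigma_r=\d z_r\wedge\frac{\d t_r}{t_r^3}.
\]
It also has fermionic variables $\theta_r=(\psi_r,\bar\psi_r)$, with
\[
|\theta|^2=\psi\bar\psi,\qquad\theta\cdot\theta'=\psi\bar\psi'+\psi'\bar\psi,\qquad\int\d^2\theta\,|\theta|^2=1 .
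\]
We choose one particle of each helicity and set $\theta_{a_0}=\theta_{i_0}=0$.

Write $\Delta_0$ for the product of delta functions in \eqref{main}, and put $c_{ai}=1/(ai)$. The part of $E$ that is independent of the $\theta$s acts by translation:
\begin{equation}\label{Delta}
\Delta:=\exp\Big(\sum_{a,i}c_{ai}Z_a\cdot W_i\Big)\Delta_0=\prod_i\delta^2\Big(\lambda_i-\sum_ac_{ai}\lambda_a\Big)\prod_a\delta^2\Big(\tl_a+\sum_ic_{ai}\tl_i\Big).
\end{equation}
This is the link representation \cite{ACCK} of the curve $Z(\sigma)=\sum_aZ_a/(a\sigma)$, which has degree $d=n_--1$. The rest of $E$ is nilpotent. Thus $\e^E\Delta_0$ is a differential operator of finite order applied to $\Delta$. Only even powers of $\kappa$ survive the fermionic integral.

The integrand, with measure $\prod\d^2\sigma\prod\d^2\theta$, is invariant under the action of $g\in\mathrm{GL}(2)$ given by
\[
\sigma_a\to g\sigma_a,\quad\sigma_i\to g\sigma_i/\det g,\quad\theta_a\to(\det g)^{1/2}\theta_a,\quad\theta_i\to(\det g)^{-1/2}\theta_i .
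\]
We put $\d\mu=\prod_r\d^2\sigma_r/\mathrm{vol\,GL}(2)$. Fixing $z_1,z_2,z_3$ and $t_3$, for any three particles, gives
\begin{equation}\label{mu}
\d\mu=\frac{h_3}{2t_3^2}(z_1-z_2)(z_2-z_3)(z_3-z_1)\,\frac{\d t_1}{t_1^3}\wedge\frac{\d t_2}{t_2^3}\wedge\prod_{r>3}\d^2\sigma_r .
\end{equation}
If $n_\pm\geq2$, the equations imposed by $\Delta$ have a finite non-zero number of solutions at a generic point of $K$ \cite{CHY}. If $n\geq4$ and $n_-$ or $n_+$ equals $1$, they have none, and $\cF=0$. We also set $\cF=0$ when all helicities are equal. Rescaling $\sigma_r$ shows that $\cF$ has helicity $h_r$ in each particle. At $\omega=0$ the fermionic integral is Gaussian and gives \eqref{flat}.

The contribution of each solution to $\cF$ is independent of $a_0$ and $i_0$. To see this, let $G(\theta_a,\theta_i)$ denote the last bracket in \eqref{E}. For a fermionic pair $\zeta$, put
\[
G_i=G(\zeta,\theta_i),\qquad\theta_a'=\theta_a-\zeta,\qquad\theta_i'=\theta_i+2\kappa\zeta|\theta_i|^2,\qquad\sigma_i'=\sigma_i/G_i .
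\]
The identity $(\zeta\cdot\theta)\theta=-\zeta|\theta|^2$ gives
\[
G_i\theta_i'=\theta_i+\kappa\zeta|\theta_i|^2,\qquad G_i|\theta'_i|^2=|\theta_i|^2,\qquad G_i^2=1+2\kappa\,\zeta\cdot\theta_i .
\]
It follows that
\begin{equation}
G(\theta_a,\theta_i)=G_i\,G(\theta'_a,\theta'_i),\qquad|\theta_i-\theta_j|^2=G_iG_j\,|\theta_i'-\theta_j'|^2 ,
\end{equation}
so $E$ is invariant. The measure is invariant because $\int\d^2\theta_i\,G_i^2f(\theta_i')=\int\d^2\theta_i\,f(\theta_i)$, as one checks for $f=1$, $\theta$ and $|\theta|^2$. Now fix $\mathrm{GL}(2)$ using $\sigma_{a_0}$ and $\sigma_{a_1}$, and take $\zeta=\theta_{a_1}$. Then $\theta'_{a_1}=\theta'_{i_0}=0$, while $\theta'_{a_0}=-\theta_{a_1}$ is integrated. This replaces $a_0$ by $a_1$. The change in the $\sigma$s is nilpotent, so the argument applies to each residue separately. The choice of $i_0$ is treated in the same way.

\section{Comparison with Einstein gravity}\label{einstein}

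Write the metric as $g=\Omega^{-2}(\eta+\gamma)$ and take the action $\int\sqrt g\,(R-2\Lambda)$. Let $\cE(\gamma)$ be its variational derivative with respect to $\gamma$. The linearization $\cE_1$ is formally self-adjoint. It annihilates the pure gauge fields $2\p_{(\mu}X_{\nu)}-2\Omega^{-1}(X\cdot\p\Omega)\eta_{\mu\nu}$.

By a field of momentum $k$ we mean $\e^{k\cdot x}$ times a formal power series in $\omega$ whose coefficients are polynomial in $x$. Factors of $\mathrm i$ are absorbed into the momenta. On such fields $\Box-k^2$ lowers the degree in $x$. Hence $\Box$ is invertible when $k^2=2\det k$ is, and likewise $\p_u$ is invertible when $k_u$ is. Space-time integrals are defined by
\begin{equation}\label{xint}
\int\d^4x\;x^\alpha\,\e^{P\cdot x}=\p_P^\alpha\,\delta^4(P).
\end{equation}
Total derivatives integrate to zero.

\subsection{The self-dual sector and the wave functions}\label{sd}

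Choose reference spinors $\xi^A,\tilde\xi^{A'}$ and a frame in which both are $(1,0)$. With $D_{A'}=\xi^A\p_{AA'}=(\p_u,\p_v)$, define
\begin{equation}\label{HT}
\begin{aligned}
(\sH\phi)_{AA'BB'}&=\xi_A\xi_B\big(\Omega\,D_{A'}D_{B'}\phi-2D_{(A'}\Omega\,D_{B')}\phi\big),\\
\sT\gamma&=\Omega^{-1}\xi^A\xi^BD^{A'}D^{B'}\gamma_{AA'BB'}=\Omega^{-1}\big(\p_v^2\gamma_{uu}-2\p_u\p_v\gamma_{uv}+\p_u^2\gamma_{vv}\big).
\end{aligned}
\end{equation}
The operators $\tilde\sH,\tilde\sT$ are obtained by exchanging primed and unprimed indices. Up to a constant, $\Omega\sT\gamma$ is a component of the linearized Weyl spinor, and it vanishes on pure gauge fields.

Metrics with $\gamma=\sH\phi$ are of the type studied by Pleba\'nski and Robinson \cite{PR}; see \cite{LN} for the Poincar\'e patch. In appendix \ref{app} we derive the exact identity
\begin{gather}
\cE(\sH\phi)=\tfrac12\,\sT^\dagger\big(\Box\phi-\cV(\phi)\big),\label{heaven}\\
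\cV(\phi)=\Omega(\phi_{uu}\phi_{vv}-\phi_{uv}^2)-2\Omega_u(\phi_u\phi_{vv}-\phi_v\phi_{uv})-2\Omega_v(\phi_v\phi_{uu}-\phi_u\phi_{uv}),\nonumber
\end{gather}
where $\dagger$ is the formal adjoint. We therefore have
\begin{equation}\label{ops}
\cE_1\sH=\tfrac12\sT^\dagger\Box,\qquad\sH^\dagger\cE_1=\tfrac12\Box\sT,\qquad\sT\sH=0,\qquad\tilde\sT\sH=\p_u^4,
\end{equation}
together with their parity conjugates. The second is the adjoint of the first, a device due to Wald \cite{Wald}. The third is immediate, and the fourth is $\p_u^2(\Omega\phi_{uu}-2\Omega_u\phi_u)=\Omega\,\p_u^4\phi$.

We will also need the following fact. Let $\gamma$ have momentum $k$, with coefficients in any module on which $k_u$ is invertible. Then
\begin{equation}\label{gauge}
\cE_1\gamma=\sT\gamma=\tilde\sT\gamma=0\quad\Longrightarrow\quad\gamma\text{ is pure gauge}.
\end{equation}
It is enough to prove this at $\omega=0$, since pure gauge fields can then be subtracted order by order. As $\p_u$ is invertible, we can reach the gauge $\gamma_{u\mu}=0$. The conditions $\sT\gamma=\tilde\sT\gamma=0$ become $\gamma_{vv}=\gamma_{\bar v\bar v}=0$. The linearized equation $R_{uu}=0$ gives $\gamma_{v\bar v}=0$, and $R_{u\nu}=0$ then gives $\p^\mu\gamma_{\mu\nu}=0$. Taking $\nu=v,\bar v,\bar u$ in turn gives $\gamma_{\bar u\nu}=0$, so $\gamma=0$.

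The wave functions of momentum $p=\lambda\tl$ are
\begin{equation}\label{waves}
\gamma^+=\frac{\sH\,\e^{p\cdot x}}{(\xi^A\lambda_A)^4},\qquad\gamma^-=\frac{\tilde\sH\,\e^{p\cdot x}}{(\tilde\xi^{A'}\tl_{A'})^4}.
\end{equation}
By \eqref{ops}, $\cE_1\gamma^+=0$, and $\tilde\sT\gamma^+=(\tilde\xi\cdot\tl)^4\e^{p\cdot x}$ for every $\tilde\xi$. By \eqref{other}, $\sT\gamma^+=0$ even when $\sT$ is built from a different reference spinor. So the Weyl curvature of $\gamma^+$ is $\Omega$ times a flat spin-two plane wave, which characterizes the momentum eigenstates of \cite{AM1,AM3}. By \eqref{gauge}, a change of reference spinor alters $\gamma^\pm$ by a pure gauge field.

\subsection{The tree amplitudes}\label{trees}

We solve the field equations multilinearly in the wave functions $\gamma_r$, as in \cite{BG,RS}. The term $\gamma_S$ belonging to a subset $S$ has momentum $P_S$ and satisfies
\begin{equation}\label{BG}
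\cE_1\gamma_S=-J_S,\qquad2\leq|S|\leq n-2 .
\end{equation}
Here $J_S$ is the corresponding term in the nonlinear part of $\cE$. It is built from smaller subsets, and is conserved by the Bianchi identity.

Adding the de Donder gauge-fixing term to $\cE_1$ gives a self-adjoint operator. At $\omega=0$ this is $\Box$ times an invertible constant matrix. It therefore has an inverse $\Pi$ as a series in $\omega$, whose only denominators are powers of $P_S^2$. The ghost operator is invertible for the same reason, so conservation of $J_S$ implies that $\gamma_S=-\Pi J_S$ obeys the gauge condition and solves \eqref{BG}. The amplitude is
\begin{equation}\label{M}
\cM(1,\ldots,n)=\int\d^4x\;\gamma_n\cdot J_{\{1,\ldots,n-1\}} .
\end{equation}
This is the sum of tree Feynman diagrams, and is symmetric because $\Pi$ is self-adjoint.

Conservation of $J$ shows that a pure gauge wave function decouples. Thus $\cM$ does not depend on the reference spinors. Nor does it depend on how \eqref{BG} is solved. Indeed, the difference of two solutions is annihilated by $\Box\sT$ and $\Box\tilde\sT$, so it is pure gauge by \eqref{gauge}, and can be removed by a diffeomorphism. Diffeomorphisms preserve the first non-vanishing term of $\cE$. They therefore change $J_{\{1,\ldots,n-1\}}$ only by a term in the image of $\cE_1$, which does not contribute to \eqref{M}.

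\subsection{Amplitudes at degree 0}\label{deg0}

Suppose that particles $1,\ldots,n-1$ have positive helicity. By \eqref{heaven} we can solve \eqref{BG} with $\gamma=\sH\phi$ and $\Box\phi=\cV(\phi)$. Then $\cM$ is the multilinear part of $-\frac12\int\sT\gamma_n\,\cV(\phi)$. Since $\sT\gamma^+=0$, and by parity,
\begin{equation}\label{allplus}
\cM(+,\ldots,+)=\cM(-,\ldots,-)=0 .
\end{equation}
Now take $n=3$, with particle $3$ of negative helicity. Put $\ell_r=\xi^A\lambda_{rA}$ and $[\Omega\,r]=\Omega_u\tl_{r1'}-\Omega_v\tl_{r0'}$. Then
\[
\cM(1^+,2^+,3^-)=-\frac12\int\d^4x\;\e^{P\cdot x}\,\frac{[12]\,\ell_3^4}{\ell_1^2\ell_2^2}\Big(\Omega[12]-\frac{2[\Omega\,2]}{\ell_1}+\frac{2[\Omega\,1]}{\ell_2}\Big).
\]
On $\e^{P\cdot x}/\ell_1^2\ell_2^2$, the operator $\p/\p\lambda_{rA}$ acts for $r=1,2$ as multiplication by $x^{AA'}\tl_{rA'}-2\xi^A/\ell_r$. By the translation property of \eqref{inf}, $[W_1,W_2]$ acts as multiplication by the bracket above. Hence
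\begin{equation}\label{3pt}
\cM(1^+,2^+,3^-)=-\frac12[W_1,W_2]\Big(\frac{[12]\,\ell_3^4}{\ell_1^2\ell_2^2}\,\delta^4(P)\Big).
\end{equation}
This vanishes on the component of $K$ where $[12]=0$.

In \eqref{main} there is a single pair $\theta$ to integrate. With $c_r=1/(3r)$, equation \eqref{mu} gives
\[
\cF(1^+,2^+,3^-)=\pm[W_1,W_2]\int\frac{\d c_1\,\d c_2}{c_1^2c_2^2}\,\delta^2(\lambda_1-c_1\lambda_3)\,\delta^2(\lambda_2-c_2\lambda_3)\,\delta^2(\tl_3+c_1\tl_1+c_2\tl_2).
\]
The last delta function fixes the $c_r$ with Jacobian $1/[12]$. The other two become $\pm[12]^2\delta^4(P)$, and on their support $c_r=\ell_r/\ell_3$. Comparing with \eqref{3pt} and its parity conjugate, we obtain for all $\omega$
\begin{equation}\label{seed}
\cM(+,+,-)=g_+\,\cF(+,+,-),\qquad\cM(-,-,+)=g_-\,\cF(-,-,+).
\end{equation}
Each of $g_+,g_-$ is $\frac12$ up to a sign fixed by the orientation conventions.

\subsection{Amplitudes at degree 1}

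At MHV the formula simplifies. Let $1$ and $2$ have negative helicity, take $a_0=1$, and put $B_i=c_{2i}Z_2\cdot W_i$. The integral over $\theta_2$ produces the factor
\[
\frac{\la Z_1,Z_2\ra}{(12)}+\kappa^2\Big(\sum_iB_i|\theta_i|^2-\Big|\sum_iB_i\theta_i\Big|^2\Big).
\]
Give an edge $ij$ the weight $[W_i,W_j]/(ij)$. Let $\mathbb F_k$ be the weighted sum over spanning forests of the positive helicity particles with $k$ components. By the all-minors matrix-tree theorem \cite{Chaiken}, the remaining Gaussian integral is $\mathbb F_1$. With $\psi_i\bar\psi_j$ inserted, it is the sum over two-component forests in which $i$ and $j$ lie in the component $S$ that does not contain $i_0$. Each two-component forest thus has the coefficient $\kappa^2(B_S-B_S^2)$, where $B_S=\sum_{i\in S}B_i$.

Fix $\sigma_1,\sigma_2$ to be the standard basis, so that $\d\mu=\pm\prod_{a,i}\d c_{ai}/c_{ai}^2$. Put $\Upsilon=\sum_{i\in S}c_{2i}\,\p/\p c_{2i}$. Then $(B_S-B_S^2)\Delta=(2\Upsilon-\Upsilon^2)\Delta$. Under $\Upsilon$ the measure has weight $-|S|$ and the forest has weight $|S|-1$. Integration by parts therefore replaces $\Upsilon$ by $1$, and
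\begin{equation}\label{MHV}
\cF_{\mathrm{MHV}}=\int\d\mu\,\Big(\frac{\la Z_1,Z_2\ra}{(12)}\,\mathbb F_1+\frac\Lambda6\,\mathbb F_2\Big)\Delta .
\end{equation}
The first term is \eqref{flat} with the infinity twistors \eqref{inf} inserted. The second cannot be dropped. At four points $\mathbb F_2=1$, and it equals
\[
\pm\frac\Lambda6\,\frac{\la12\ra^8}{\la13\ra^2\la14\ra^2\la23\ra^2\la24\ra^2}\,\delta^4(P).
\]

\subsection{Higher degree}

Our main result is the following. \emph{For every $n\geq3$ and every choice of helicities, the Einstein amplitude \eqref{M} is given at generic points of $K$, and to all orders in $\omega$, by}
\begin{equation}\label{result}
\cM(1,\ldots,n)=\pm\,2^{2-n}\,\cF(1,\ldots,n),
\end{equation}
\emph{where the sign depends only on $n_-$, $n_+$ and the orientation conventions.}

In particular the series in $\omega$ terminates. Each pair of fermions in \eqref{E} comes with one infinity twistor or one power of $\kappa$, so $\cM$ is a polynomial in $\omega$ of degree at most $n-2$. In the affine patch it is a polynomial in $\Lambda$ of degree at most $n-2$. The N$^k$MHV amplitude is supported on curves of degree $d=k+1$, and the single-minus amplitudes vanish for $n\geq4$ at generic momenta.

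\section{Factorization and recursion}\label{recursion}

We now prove \eqref{result}, taking $n\geq4$ throughout. We show that $\cM$ and $\cF$ obey the same recursion for their poles on $K^\circ$, and then that a difference without poles must vanish.

\subsection{Divisors and residues}\label{divisors}

Let $\cD$ be an irreducible divisor in $K^\circ$, which has dimension $4n-4$. At a generic point of $\cD$, no spinor vanishes, since that has codimension two. Nor does $P_S$ vanish for $2\leq|S|\leq n-2$. Indeed $\dim K_2=5$ and $\dim K_m=4m-4$ for $m\geq3$, so that locus has dimension at most $4n-6$.

Suppose that $P_L^2=0$ on $\cD$, for a partition $L\sqcup R$ with $|L|,|R|\geq2$. Write $q=-P_L=\lambda\tl$. Adjoining $(\lambda,\tl)$ to $L$ and $(\lambda,-\tl)$ to $R$ gives points of $K_{|L|+1}$ and $K_{|R|+1}$. The locus $P_L^2=0$, $P_L\neq0$ is the fibre product of these spaces over $(\lambda,\tl)$, modulo the little group of $q$. Since the connected group $\mathrm{GL}(2)\times\mathrm{GL}(2)$ is transitive on pairs of non-zero spinors, a generic point of $\cD$ gives generic points of components of both spaces. In particular, within each of $L$ and $R$ either the $\lambda$s or the $\tl$s span $\mathbb C^2$. So the components of $P_L$ and $P_R$ form part of a local coordinate system on the space of spinors.

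No other channel is singular on $\cD$. If $S$ or its complement is a proper subset of $L$ or of $R$, with at least two elements, then $P_S^2\neq0$ by this genericity. Otherwise $S$ splits both $L$ and $R$. For $n\geq5$ we may assume $|L|\geq3$ and, passing to the complement of $S$, that $|L\setminus S|\geq2$. The spinors in $S\cap L$ can then be varied freely with $R$ fixed. So $P_S^2\equiv0$ would force $P_{S\cap R}=0$, which is excluded. For $n=4$, $\cD$ is $\la12\ra=[34]=0$ up to relabelling, and the other two invariants are generically non-zero there.

Let $s$ be a local equation for $\cD$. For an expression \eqref{dist}, define $\Res_\cD$ by discarding regular terms and replacing $s^{-k-1}$ by $(-1)^k\delta^{(k)}(s)/k!$. This is just the class of the expression modulo regular ones. It is thus independent of the choice of $s$, commutes with holomorphic differential operators, and vanishes exactly when there is no pole of any order. For a simple pole multiplying $\delta^4(P)$ it is the Poincar\'e residue. Finally, put
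\begin{equation}\label{star}
\cM_L\star\cM_R=\int\d^4q\;\delta(\det q)\;\cM(L,q^+)\,\cM(R,-q^-),
\end{equation}
and similarly for $\cF$. Up to a fixed sign, the measure is $\d^2\lambda\,\d^2\tl/\mathrm{vol\,GL}(1)$.

\subsection{Poles of the Einstein amplitudes}

The denominators of $\cM$ are the $P_S^2$ and those in \eqref{waves}. The latter give no poles, since the reference spinors can be changed. So $\cM$ is regular along $\cD$ unless some $P_L^2$ vanishes there. In that case
\begin{equation}\label{resM}
\Res_\cD\cM=-\big(\cM_L\star\cM_R+\cM_R\star\cM_L\big).
\end{equation}

To derive this, choose the reference spinors so that $(P_L)_u\neq0$ at a generic point of $\cD$. Let $\equiv$ denote equality modulo terms regular there. The singular diagrams are those with a propagator separating $L$ from $R$, so $\cM\equiv\int J_R\cdot\gamma_L$. Both $J_L$ and $J_R$ are regular. From \eqref{ops} and \eqref{BG},
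\begin{equation}\label{teuk}
\Box\sT\gamma_L=-2\sH^\dagger J_L,\qquad\Box\tilde\sT\gamma_L=-2\tilde\sH^\dagger J_L .
\end{equation}
Define
\[
\gamma'=\sH\,\p_u^{-4}\,\tilde\sT\gamma_L+\tilde\sH\,\p_u^{-4}\,\sT\gamma_L .
\]
Equations \eqref{ops} and \eqref{teuk} give $\cE_1\gamma'\equiv0\equiv\cE_1\gamma_L$, and show that $\sT$ and $\tilde\sT$ annihilate $\gamma_L-\gamma'$. Apply \eqref{gauge} in the module of functions with poles on $P_L^2=0$ modulo regular functions. It shows that $\gamma_L-\gamma'$ is pure gauge up to regular terms. Since $J_R$ is conserved,
\begin{equation}\label{scalar}
\cM\equiv-2\int\d^4x\,\Big(\tilde\sH^\dagger J_R\;\p_u^{-4}\Box^{-1}\sH^\dagger J_L+\sH^\dagger J_R\;\p_u^{-4}\Box^{-1}\tilde\sH^\dagger J_L\Big).
\end{equation}
Only the flat scalar propagator remains.

Let $f=\sum f_\alpha x^\alpha\e^{P_L\cdot x}$ and $f'=\sum f'_\beta x^\beta\e^{P_R\cdot x}$ have regular coefficients. Then
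\[
2\int\d^4x\;f'\,\p_u^{-4}\Box^{-1}f=\sum_{\alpha,\beta}f_\alpha f'_\beta\;\p_{P_L}^\alpha\p_{P_R}^\beta\,\frac{\delta^4(P_L+P_R)}{(P_L)_u^4\,\det P_L}.
\]
The residue replaces $1/\det P_L$ by $\delta(\det P_L)$ under the derivatives. The result is
\[
\int\d^4q\,\frac{\delta(\det q)}{q_u^4}\Big(\int\d^4x\,f\,\e^{q\cdot x}\Big)\Big(\int\d^4x\,f'\,\e^{-q\cdot x}\Big).
\]
Now $q_u=(\xi\cdot\lambda)(\tilde\xi\cdot\tl)$. Moving $\sH^\dagger$ and $\tilde\sH^\dagger$ onto the exponentials therefore produces the wave functions \eqref{waves}. The two terms of \eqref{scalar} become the two terms of \eqref{resM}.

\subsection{Degenerate curves}

Let $n_\pm\geq2$. In this subsection and the next we show that $\cF$ is also regular along $\cD$ unless some $P_L^2$ vanishes there, and that in that case
\begin{equation}\label{resF}
\Res_\cD\cF=\varsigma\,\big(\cF_L\star\cF_R+\cF_R\star\cF_L\big).
\end{equation}
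The sign $\varsigma$ is independent of $n$, the helicities and the channel.

Expanding $\e^E$ writes $\cF$ as a finite sum of differential operators, independent of $\sigma$, applied to integrals $\int\d\mu\,f(\sigma)\Delta$. Such an integral is a function times $\delta^4(P)$. The product of this function with the volume form of $K$ is the sum over solutions of the form
\begin{equation}\label{form}
f(\sigma)\,\d\mu\,\prod_a\d^2\lambda_a\prod_i\d^2\tl_i .
\end{equation}
Near a generic point of $\cD$ the solutions fall into cycles. On a cycle of length $e$ they are meromorphic in $\varrho=s^{1/e}$. The sum of $\varrho^{k}\,\d\varrho/\varrho$ over the cycle is $s^{k/e}\,\d s/s$ if $e$ divides $k$, and is zero otherwise. So a cycle on which \eqref{form} is holomorphic gives no pole, and one on which it has a logarithmic pole contributes its Poincar\'e residue.

We first find the possible limits of a solution as $\varrho\to0$. Put
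\[
\lambda(z)=\sum_a\frac{t_a\lambda_a}{z-z_a},\qquad\tl(z)=\sum_i\frac{t_i\tl_i}{z-z_i}.
\]
The equations imposed by $\Delta$ are $\lambda_i=t_i\lambda(z_i)$ and $\tl_a=t_a\tl(z_a)$. Comparing residues, they imply
\begin{equation}\label{Pz}
\lambda_A(z)\tl_{A'}(z)\,\d z=\sum_r\frac{p_{rAA'}\,\d z}{z-z_r}.
\end{equation}
The marked sphere has a stable limit. On each of its components the right side of \eqref{Pz} has a finite limit with vanishing determinant. Its residue at a node separating $S$ from the other particles is $\pm P_S$, so $P_S^2=0$. By section \ref{divisors} there is at most one node, and it separates $L$ from $R$.

In a generic spin frame, the $00'$ component of \eqref{Pz} has non-zero residues at all marked points and at the node. Its $n-2$ zeros therefore stay away from these points. Of these zeros, $n_--1$ belong to $\lambda_0(z)$ and $n_+-1$ to $\tl_{0'}(z)$. Taking $z=\infty$ to be a generic point and using the scaling in $\mathrm{GL}(2)$, we have
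\begin{equation}\label{zeros}
\lambda_0(z)=\frac{\prod_{k=1}^{n_--1}(z-w_k)}{\prod_a(z-z_a)},\qquad t_a=\frac{\Res_{z_a}\lambda_0(z)}{\lambda_{a0}},\qquad t_i=\frac{\lambda_{i0}}{\lambda_0(z_i)} .
\end{equation}
If there is no node, all the $t_r$ have finite non-zero limits. Then \eqref{form} is holomorphic and there is no pole.

If there is a node, write $z_l=\epsilon y_l$ for $l\in L$, where $\epsilon\to0$. There are $|L|-1$ zeros on the component carrying $L$ and $|R|-1$ on the other. Let $L_\pm,R_\pm$ be the numbers of particles of each helicity. Define $m$ so that $\lambda_0(z)$ has $L_--m$ zeros on the $L$ component. Exchanging $L$ and $R$ sends $m$ to $1-m$, so for each cycle we can name the two sets so that $m\geq1$. Since $\tl_{0'}(z)$ has $R_+-m$ zeros on the $R$ component,
\begin{equation}\label{count}
L_-\geq m,\qquad R_+\geq m .
\end{equation}
We may therefore choose $a_0\in L$ and $i_0\in R$ for this cycle.

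By \eqref{zeros}, the $t_r$ with $r\in R$ have finite non-zero limits. For $a,j\in L$, so do the $\hat t$s defined by
\begin{equation}\label{scale}
t_a=\epsilon^{1-m}\,\hat t_a,\qquad t_j=\epsilon^{m}\,\hat t_j,\qquad\theta_a=\epsilon^{m-\frac12}\,\hat\theta_a,\qquad\theta_j=\epsilon^{\frac12-m}\,\hat\theta_j ,
\end{equation}
where we have also rescaled the fermions. In \eqref{mu}, take $1=a_0$ with $z_1=0$, take $2\in R$, and take $3=i_0$ with $t_3=1$. Normalize $\epsilon$ by $y_4=1$ for some $4\in L$.

The $\d z_l$ then give $\epsilon^{|L|-1}\d\epsilon/\epsilon$. Each $l\in L$ other than $a_0$ gives $\epsilon^{-1}$ from $\d t_l\,\d^2\theta_l/t_l^3$, and $a_0$ gives $\epsilon^{2m-2}$. Hence
\begin{equation}\label{meas}
\d\mu\prod\d^2\theta=\epsilon^{2m-2}\,\frac{\d\epsilon}{\epsilon}\wedge\d\hat\mu ,
\end{equation}
where $\d\hat\mu$ is a holomorphic measure in the remaining variables, independent of $\epsilon$.

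The terms $E_L$ and $E_R$ of \eqref{E} that involve only $L$ or only $R$ are independent of $\epsilon$ in the new variables. For the others, with $a,j\in L$ and $b,i\in R$, put
\[
\mathcal Z_a=Z_a,\qquad\mathcal Z_j=|\hat\theta_j|^2\,\tilde IW_j,\qquad\mathcal W_i=W_i,\qquad\mathcal W_b=|\theta_b|^2\,IZ_b .
\]
Apart from a common factor $\epsilon^{1-m}\hat t_lt_r/(z_r-\epsilon y_l)$, the leading terms for the four types of pair $(l,r)$ are
\[
Z_a\cdot W_i,\qquad|\theta_b|^2\la Z_a,Z_b\ra,\qquad|\hat\theta_j|^2[W_j,W_i],\qquad-\kappa^2|\hat\theta_j|^2|\theta_b|^2\,Z_b\cdot W_j .
\]
Each of these equals $\mathcal Z_l\cdot\mathcal W_r$. For the last one this is \eqref{II}, and it is here that the coefficient of the quartic term in \eqref{E} is used. The remaining terms are smaller by at least $\epsilon^{m-1/2}$. Expanding the denominators gives
\begin{gather}
E=E_L+E_R+\sum_{k=0}^{m-1}\epsilon^{k+1-m}\,\cA_k\cdot\cB_k+O(\epsilon^{1/2}),\label{Edeg}\\
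\cA_k=\sum_{l\in L}\hat t_l\,y_l^k\,\mathcal Z_l,\qquad\cB_k=\sum_{r\in R}t_r\,z_r^{-k-1}\,\mathcal W_r .\nonumber
\end{gather}
Half-integer powers of $\epsilon$ come with an odd number of $\hat\theta$s, and drop out on integration.

\subsection{Poles of the worldsheet formula}

Cycles with $m\geq2$ give no pole. The measure \eqref{meas} is then holomorphic, but \eqref{Edeg} has nilpotent terms with negative powers of $\epsilon$. These can be removed by a shift. By \eqref{count}, we can invert Vandermonde matrices of size $m-1$ to solve
\[
\sum_{a\in L}\hat t_ay_a^k\,\delta Z_a=\sum_{j\in L}\hat t_jy_j^k\,\mathcal Z_j,\qquad\sum_{i\in R}t_iz_i^{-k-1}\,\delta W_i=\sum_{b\in R}t_bz_b^{-k-1}\,\mathcal W_b
\]
for $0\leq k\leq m-2$. The solutions are nilpotent, independent of $\epsilon$, and holomorphic in the other moduli. They involve only $W_j$ with $j\in L$ and $Z_b$ with $b\in R$, which are not shifted.

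The shift by $\delta Z_a$ and $\delta W_i$ is implemented by the finite-order differential operator
\[
U=\exp\Big(\sum_{a\in L}\delta Z_a\frac{\p}{\p Z_a}+\sum_{i\in R}\delta W_i\frac{\p}{\p W_i}\Big).
\]
Here $\p/\p Z_a=(\p/\p\lambda_a,-\tl_a)$ and $\p/\p W_i=(-\lambda_i,\p/\p\tl_i)$. These annihilate $\Delta_0$, and act on $\Delta$ as they would on the exponential in \eqref{Delta}. So $\e^E\Delta_0=U\exp(U^{-1}EU)\Delta_0$. In $U^{-1}EU$, the $\cA_k$ and $\cB_k$ with $k\leq m-2$ are replaced by their values at $\theta=0$. All negative powers of $\epsilon$ then lie in the part independent of the $\theta$s, which is still $\sum c_{ai}Z_a\cdot W_i$ and produces $\Delta$.

After the fermionic integration, the integrand is thus a sum of differential operators in the spinors, independent of $\sigma$, applied to $\Delta$ times forms holomorphic in $\epsilon$ and the other moduli. These moduli, and the $\lambda_a$ and $\tl_i$, are holomorphic in $\varrho$. So the forms \eqref{form} are holomorphic on the cycle, as required.

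Now let $m=1$. All the $c_{ai}$ are holomorphic at $\epsilon=0$. The moduli, together with $\lambda_a$ and $\tl_i$, are therefore coordinates on a manifold that maps holomorphically to $K$. The cycles with $m=1$ correspond to the sheets of its divisor $\epsilon=0$ over $\cD$. By \eqref{meas} and \eqref{Edeg} the pole is logarithmic, and these cycles contribute
\begin{equation}\label{bdry}
\int\d\hat\mu\;\exp\big(E_L+E_R+\cA_0\cdot\cB_0\big)\,\Delta_0
\end{equation}
to $\Res_\cD\cF$.

We compare this with $\cF_L\star\cF_R$. In $\cF(L,q^+)$, place the new particle at $\sigma=(0,1)$ with $\theta=0$. The exponent is then $E_L+\cA_0\cdot W$, where $W=(\p/\p\lambda,\tl)$. In $\cF(R,-q^-)$, place it at $\sigma=(1,0)$ with $\theta=0$. The exponent is $E_R+Z\cdot\cB_0$, where $Z=(\lambda,-\p/\p\tl)$. Write $\cA_0=(\alpha_A,\alpha^{A'})$ and $\cB_0=(\beta^A,\beta_{A'})$. Their components commute with one another and with $Z$ and $W$, so
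\begin{align*}
\int\d^2\lambda\,\d^2\tl\;\big(\e^{\cA_0\cdot W}\delta^2(\lambda)\big)\big(\e^{Z\cdot\cB_0}\delta^2(\tl)\big)
&=\int\d^2\lambda\,\d^2\tl\;\e^{\alpha^{A'}\tl_{A'}-\lambda_A\beta^A}\,\delta^2(\lambda_A-\alpha_A)\,\delta^2(\tl_{A'}-\beta_{A'})\\
&=\e^{\cA_0\cdot\cB_0}.
\end{align*}
Nilpotent arguments of delta functions are understood by Taylor expansion. The integrands therefore agree.

For the measures, apply \eqref{mu} on the left to particles $1$, $4$ and the new one. This gives $\d\hat t_1\wedge\d\hat t_4/\hat t_1^3\hat t_4^3$ times a fixed sign. On the right apply it to the new particle, $2$ and $3$. This gives the same Jacobian as in $\d\mu$, because the new particle sits at $z_1=0$. The little group in \eqref{star} sets its $t$ to $1$, leaving $\d t_2/t_2^3$. All other particles enter through the even factors $\d^2\sigma$ and $\d^2\theta$. The product is $\d\hat\mu$ up to a sign. That sign is universal, since the particles whose $t$ is fixed always have the same helicities.

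So \eqref{bdry} equals $\varsigma\,\cF_L\star\cF_R$. If $L_-=0$ or $R_+=0$ there are no such cycles, and $\cF_L\star\cF_R=0$ as well. Adding the cycles with $L$ and $R$ exchanged proves \eqref{resF}.

\subsection{The induction}

Put
\[
N=(-\varsigma)^{n-3}\,g_-^{\,n_--1}\,g_+^{\,n_+-1}=\pm2^{2-n}.
\]
We show that $\cM=N\cF$. This holds for $n=3$ by \eqref{seed}, and for equal helicities by \eqref{allplus}. So take $n\geq4$, with both helicities present, and assume the result for fewer particles.

First, $\cM-N\cF$ has no poles on $K^\circ$. In either term of \eqref{resM}, the constants of the two factors multiply to $-\varsigma N$. For $n_\pm\geq2$ the claim then follows from \eqref{resM} and \eqref{resF}. For $n_-=1$ we have $\cF=0$. By the inductive hypothesis, a non-zero term in \eqref{resM} would be a product of two amplitudes $(+,+,-)$. This forces all the $\lambda$s to be proportional, which does not happen on $K^\circ$. The case $n_+=1$ is conjugate.

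Next, give $\omega_{AA'}$ weight $1$ and $\omega_0$ weight $2$. The parts of $\cM$ and $\cF$ of weight $w$ have mass dimension $-2-w$. They contain at most $w$ derivatives of $\delta^4(P)$. For $\cM$ this is because powers of $x$ enter only through $\Omega$. For $\cF$ it is because each term of \eqref{inf} has differential order equal to its weight, while the vector fields $Z_a\cdot W_i$ annihilate $P$.

Suppose that the part of $\cM-N\cF$ of weight $w$ is non-zero. Let $f$ be a non-zero coefficient $f_\alpha|_K$ in \eqref{dist} with $|\alpha|$ maximal. It is a rational function with no poles on the smooth variety $K^\circ$, so it is holomorphic there. It has helicities $h_r$ and mass dimension
\begin{equation}\label{dim}
\nu=2-w+|\alpha|\leq2 .
\end{equation}
Split the particles into sets $S$ and $S'$, each with at least two elements. Scale $\tl_r\to\tau\tl_r$ for $r\in S$ and $\lambda_r\to\tau\lambda_r$ for $r\in S'$. All momenta are multiplied by $\tau$, and $f$ is multiplied by $\tau$ to the power
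\[
\nu+\sum_{r\in S}h_r-\sum_{r\in S'}h_r .
\]
Starting from a generic point, the limit $\tau=0$ still lies in $K^\circ$. This exponent must therefore be non-negative.

If $n_\pm\geq2$, take $S$ to be the negative helicity particles. This gives $\nu\geq2n$. If $n_-=1$, take $S$ to contain one particle of each helicity, and if $n_+=1$ do the same for $S'$. This gives $\nu\geq2(n-2)\geq4$. Each case contradicts \eqref{dim}. So $\cM=N\cF$ at every weight, and \eqref{result} is proved.

\section{Conclusion and discussion}

The formula \eqref{main} gives the graviton tree amplitudes of Einstein gravity, as defined by \eqref{M}, for all $n$, all MHV degrees and all $\Lambda$. This achieves the aim of \cite{AM1} for pure gravity, without an assumption about twistor-string theory and without dividing by $\Lambda$. The proof does not use the flat formula \eqref{flat}, which it recovers at $\omega=0$. It also shows that the factorization formula \eqref{resM}, with the three-point amplitudes and \eqref{allplus}, determines all the amplitudes.

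We have not treated supergravity. A natural candidate is obtained by replacing $Z_a$ and $W_i$ by supertwistors and imposing the graded version of \eqref{II}. To prove it one would need the analogue of \eqref{resM} for the lower spins. We have also not determined whether the graviton components of the kernel proposed in \cite{Adamo} agree with \eqref{main}. This can now be decided by comparing two explicit integrals. Terms supported at non-generic momenta, such as the single-minus amplitudes of \cite{single}, lie outside our statement.

Finally, there is the relation to boundary correlators. In the Poincar\'e patch, \eqref{xint} produces derivatives of a delta function of the total energy, where an integral over a half-space would produce poles. We therefore expect \eqref{main} to give the whole principal part of the graviton wavefunction coefficients at the total-energy pole, of which the flat amplitude is only the leading term. This would agree with the absence of such poles in the all-plus representation proposed in \cite{HMM}. A proof requires control of the analytic continuation of the boundary-value problem, which we have not attempted.

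\appendix

\section{The self-dual ansatz with cosmological constant}\label{app}

Here we derive \eqref{heaven}. In this appendix $i,j,k,l$ take the values $1,2$. Put $y_i=(u,v)$ and $w^i=(\bar u,\bar v)$, with $\p^i=\p/\p y_i$, $\bar\p_i=\p/\p w^i$ and $\p_i=\varepsilon_{ij}\p^j=(\p_v,-\p_u)$. Indices on scalars denote $y$-derivatives. The only non-zero second derivatives of $\Omega$ are $\p^i\bar\p_j\Omega=\omega_0\delta^i_j$. The metric $\hat g=\eta+\sH\phi$ is
\[
\hat g=2\,\d y_i\,\d w^i+Q_{ij}\,\d w^i\d w^j,\qquad Q_{ij}=\Omega\phi_{ij}-\Omega_i\phi_j-\Omega_j\phi_i .
\]
Its determinant is constant. Marking $y$-components by a hat, its non-zero Christoffel symbols are
\[
\Gamma^k_{ij}=-\tfrac12\p^kQ_{ij},\qquad\Gamma^{\hat\jmath}_{i\hat k}=\tfrac12\p^kQ_{ij},\qquad\Gamma^{\hat k}_{ij}=\bar\p_{(i}Q_{j)k}-\tfrac12\bar\p_kQ_{ij}+\tfrac12Q_{kl}\p^lQ_{ij}.
\]
Put $\chi=\Omega^i\phi_i$, $\rho=\Omega^i\chi_i$ and $Y=\eta^{\mu\nu}\p_\mu\Omega\,\p_\nu$. Then $\p^jQ_{ij}=2\chi_i$ and $U_i:=Q_{ij}\Omega^j=\Omega\chi_i-\Omega_i\chi$. The Ricci tensor of $\hat g$ and the tensor $\Sigma=\hat\nabla\hat\nabla\Omega-\omega_0\hat g$ have no $yy$ components. The others are
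\begin{align*}
\hat R_{i\hat k}&=\p^k\chi_i,&\hat R_{ij}&=-\tfrac12\Box Q_{ij}+2\bar\p_{(i}\chi_{j)}+\tfrac12\p^k(Q_{kl}\p^lQ_{ij})-\tfrac12\p^kQ_{il}\,\p^lQ_{jk},\\
\Sigma_{i\hat k}&=-\tfrac12\p^kU_i,&\Sigma_{ij}&=\tfrac12YQ_{ij}-\bar\p_{(i}U_{j)}-\tfrac12U_l\p^lQ_{ij}.
\end{align*}
The trace of $\Sigma$ is $-2\rho$, and $|\d\Omega|^2_{\hat g}=|\d\Omega|^2_\eta-\Omega\rho$. Also $\Lambda=6\omega_0\Omega-3|\d\Omega|_\eta^2$. For $g=\Omega^{-2}\hat g$, the conformal transformation law
\[
\mathrm{Ric}=\widehat{\mathrm{Ric}}+2\Omega^{-1}\hat\nabla\hat\nabla\Omega+\big(\Omega^{-1}\hat\Box\Omega-3\Omega^{-2}|\d\Omega|_{\hat g}^2\big)\hat g
\]
therefore gives
\[
C:=\mathrm{Ric}-\Lambda g=\widehat{\mathrm{Ric}}+2\Omega^{-1}\Sigma+\Omega^{-1}\rho\,\hat g .
\]
The mixed components of $C$ vanish, because $\Omega^k\chi_i-\Omega_i\chi^k=\rho\,\delta_i^k$. We claim that
\begin{equation}\label{Cij}
C_{ij}=-\tfrac12\Omega^2\,\p_i\p_j\big[\Omega^{-1}(\Box\phi-\cV(\phi))\big].
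\end{equation}
Since $C$ is trace-free and has only $ww$ components, $\cE^{\mu\nu}=-\Omega^{-2}\eta^{\mu\alpha}\eta^{\nu\beta}C_{\alpha\beta}$. So \eqref{Cij} is equivalent to \eqref{heaven}. By $\mathrm{SL}(2)$ covariance it is enough to check $C_{11}$.

Put $f=\Box\phi$. Using $\Box Q_{11}=\Omega f_{vv}-2\Omega_vf_v+2Y\phi_{vv}$, the part of $C_{11}$ linear in $\phi$ is
\[
-\tfrac12\Omega f_{vv}+\Omega_vf_v+\Omega^{-1}\Big(|\d\Omega|_\eta^2\phi_{vv}-2\omega_0\Omega_v\phi_v-2\Omega_vY\phi_v-2\Omega_{\bar u}\chi_v+2\Omega_v\chi_{\bar u}\Big).
\]
On substituting $\chi=\Omega_u\phi_v-\Omega_v\phi_u$, the bracket reduces to $-\Omega_v^2f$. The total is $-\frac12\Omega^2\p_v^2(f/\Omega)$, as claimed.

The rest of $C_{11}$ is quadratic in $\phi$, and equals
\[
\tfrac12Q_{kl}\p^k\p^lQ_{11}-\tfrac12\p^kQ_{1l}\,\p^lQ_{1k}+\Omega^{-1}\big(\rho\,Q_{11}-\chi\,\Omega^l\p_lQ_{11}\big).
\]
This involves only $y$-derivatives, and $\Omega$ is affine in $y$ at fixed $w$. By continuity we may assume $\Omega_v\neq0$. A unimodular affine change of $y$ that preserves the direction of $\p_v$ then makes $\Omega=v$. In that case
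\[
Q_{11}=v\phi_{vv}-2\phi_v,\quad Q_{12}=\phi_u-v\phi_{uv},\quad Q_{22}=v\phi_{uu},\quad\chi=-\phi_u,\quad\rho=\phi_{uu}.
\]
Put $A=\phi_{uu}\phi_{vv}-\phi_{uv}^2$ and $B=\phi_v\phi_{uu}-\phi_u\phi_{uv}$, so that $\cV=vA-2B$. Collecting explicit powers of $v$, the quadratic part is
\[
\tfrac12v^2A_{vv}-vB_{vv}+2B_v-2B/v=\tfrac12v^2\,\p_v^2(\cV/v).
\]
This completes the derivation of \eqref{Cij}.

Finally, let $\sT'$ be the operator \eqref{HT} built from a second reference spinor, which we may take to be $(0,1)$. With $f=\Box\phi$ again, direct differentiation gives
\begin{equation}\label{other}
\begin{aligned}
\Omega\,\sT'\sH\phi&=\p_{\bar v}^2Q_{11}-2\p_{\bar u}\p_{\bar v}Q_{12}+\p_{\bar u}^2Q_{22}\\
&=\tfrac14\Omega\,\Box f+\Omega_{\bar u}f_u+\Omega_{\bar v}f_v-\Omega_uf_{\bar u}-\Omega_vf_{\bar v}-3\omega_0f .
\end{aligned}
\end{equation}
This vanishes when $\Box\phi=0$, as used in section \ref{sd}.

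\end{document}
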